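\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}\def\CC{\mathbb C}
\def\calB{\mathcal B}\def\calC{\mathcal C}\def\calL{\mathcal L}\def\calO{\mathcal O}
\def\calQ{\mathcal Q}\def\calS{\mathcal S}\def\calV{\mathcal V}\def\calY{\mathcal Y}
\def\gothm{\mathfrak m}\def\gothn{\mathfrak n}\def\sfD{\mathsf D}\def\rb{{\bar\rho}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Hom}{Hom}
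\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\HP}{HP}\DeclareMathOperator{\UP}{UP}\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Matrix}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\begin{document}

\title{The exact slope formula over boundary disks and its sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$. Wan, Xiao and Zhang showed that the $U_p$-slopes for a definite quaternion algebra, over a disk of weights around a character of conductor $p^m$, are approximated by translates of slopes in weight two. We attach to each residual representation an explicit number $\delta$, which is zero if the representation is reducible at $p$ and is otherwise, generically, the harmonic mean of two multiplicities. We prove that the approximation is an equality for all slopes when $\delta\le p^{m-2}(m(p-1)-1)$. We also prove that slopes are proportional to $v(T)$ on the annulus $v(T)<1$, $v(T)\le1/\delta$ of weight space. For every $p\ge7$, both bounds are best possible.
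\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\ge5$ be a prime, $D$ a definite quaternion algebra over $\QQ$ split at $p$, and $U^p$ any tame level. For a continuous character $\kappa$ of $\ZZ_p^\times$, write $S^\dagger(\kappa)$ for the space of overconvergent automorphic forms of weight $\kappa$. If $k\ge0$ and $\psi$ has finite order, then $S^\dagger(x^k\psi)$ contains the classical space $S_{k+2}(\psi)$. These spaces decompose according to the semisimple mod $p$ Galois representations $\rb$. We write $\Sl(\cdot)$ for the multiset of slopes, that is, of valuations of nonzero $U_p$-eigenvalues, where $v(p)=1$. Let $\omega$ be the Teichm\"uller character, $\langle x\rangle=x\omega^{-1}$, and $\rb(n)=\rb\otimes\omega^n$.

Suppose that $\psi$ has conductor $p^m$ with $m\ge2$. This paper is about the formula
\begin{equation}\label{E:formula}\tag{$\star$}
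\Sl\big(S^\dagger(\psi\langle x\rangle^w)_\rb\big)=\bigcup_{n\ge0}\Big(n+\Sl\big(S_2(\psi\omega^{-2n})_{\rb(-n)}\big)\Big)\qquad\text{for all }w\in\calO_{\CC_p}.
\end{equation}
For $m\ge4$, Wan, Xiao and Zhang \cite[Theorems B--D]{WXZ} proved that the two sides agree termwise up to an error of at most $1$. They obtained equality for those terms where the Newton polygon in weight two is close to the Hodge polygon. Their most optimistic expectation \cite[Remark 2.7]{WXZ} would give \eqref{E:formula} for all $m\ge2$. We find the precise range, in terms of one invariant of $\rb$, in which \eqref{E:formula} always holds.

\subsection{Main results}\label{S:main}
Let $\rb_p$ be the restriction of $\rb$ to a decomposition group at $p$. If $\rb_p$ is reducible over $\overline\FF_p$, put $\delta(\rb)=0$. Otherwise $\rb$ has two Serre weights. They are twists of $\Sym^b$ and $\Sym^{p-1-b}$ for some $0\le b\le\frac{p-1}2$. Let $d_1$ and $d_2$ be the dimensions of the $\rb$-parts of the spaces of mod $p$ forms of level $U^p\GL_2(\ZZ_p)$ in these two weights, and put
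\[
\delta(\rb)=\frac{2d_1d_2}{d_1+d_2}\ \text{ if }b\ge2,\qquad
\delta(\rb)=\frac{d_1d_2}{d_1+d_2}\ \text{ if }b=0,\qquad
\delta(\rb)=\tfrac32d_1+1\ \text{ if }b=1.
\]
Thus $\delta(\rb)$ is read off from forms of weight at most $p+1$ and level prime to $p$, and it is unchanged by twisting by $\omega$. For $s\ge0$ put
\[
B(m,s)=p^{m-2}\big((m+s)(p-1)-1\big).
\]

\begin{thm}\label{T:A}
Let $\psi$ have conductor $p^m$ with $m\ge2$.
\begin{enumerate}
\item If $\delta(\rb)\le B(m,0)$, then \eqref{E:formula} holds. Moreover, $\Sl(S_{k+2}(\psi\omega^{-k})_\rb)$ consists of the terms with $0\le n\le k$.
\item If $\delta(\rb)\le B(m,s)$, then for every $k\in\ZZ$ the slopes on $S^\dagger(x^k\psi)_\rb$ form a finite union of arithmetic progressions with common difference $p^s(p-1)$.
\end{enumerate}
\end{thm}

In particular, \eqref{E:formula} holds for every $m\ge2$ when $\delta(\rb)\le2p-3$. Through the Jacquet--Langlands correspondence, the theorem applies to the $\ell$-new modular forms considered in \cite{WXZ}.

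The same argument compares different conductors. Let $T=\kappa(\exp p)-1$ be the coordinate on each of the $p-1$ weight disks.

\begin{thm}\label{T:B}
On each weight disk, the multiset $v(T)^{-1}\Sl(S^\dagger(\kappa)_\rb)$ is constant on the annulus where $0<v(T)<1$ and $\delta(\rb)\,v(T)\le1$.
\end{thm}

Both theorems are proved in Section~\ref{Sec:formula}. The next one shows that none of their three bounds can be improved.

\begin{thm}\label{T:C}
Let $p\ge7$ and let $\delta$ be a positive element of $\frac12\ZZ$. Each of the following happens for some $D$ and some $\rb$ with $\delta(\rb)=\delta$, with $U^p$ maximal.
\begin{enumerate}
\item Given $m$ with $\delta>B(m,0)$, the formula \eqref{E:formula} fails for some $\psi$ of conductor $p^m$.
\item Given $m,s$ with $\delta>B(m,s)$, the conclusion of Theorem~\ref{T:A}(2) fails for some $k\ge0$ and some $\psi$ of conductor $p^m$.
\item On one weight disk, at every point with $1/\delta<v(T)<1$, the multiset of Theorem~\ref{T:B} differs from its value near the boundary.
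\end{enumerate}
\end{thm}

This is deduced from the more precise Theorem~\ref{T:sharp}. The examples that exist for every $p\ge7$ have $b=0$. Theorem~\ref{T:sharp} also proves sharpness for all pairs $(d_1,d_2)$ when $b\ge3$, provided a global $\rb$ as in Hypothesis~\ref{H:rho} is given. We do not claim that our value of $\delta$ is optimal when $b=1$ or $2$, and we do not treat $p\le3$.

\subsection{Relation with earlier works}
Let $U^p$ be neat and let $t$ be the dimension of the whole space of weight two and Iwahori level, so that $d_1+d_2\le t$. Liu, Wan and Xiao \cite[Theorem 1.5 and Corollary 1.8]{LWX} obtained the conclusions of Theorems~\ref{T:A}(1) and \ref{T:B} for the whole space, under the condition
\[
v(T)<\frac8{(p^2-1)t+8}.
\]
They asked whether an optimal bound can be expected \cite[Remark 1.6(4)]{LWX}. Diao and Yao \cite{DY} extended their method to modular curves. Since $v(T)=1/(p^{m-2}(p-1))$ at the weights in \eqref{E:formula}, the range of Theorem~\ref{T:A}(1) exceeds by a factor of about $m$ what even the optimal annulus would give.

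For $p\ge11$ and $\rb_p$ reducible and very generic, our theorems follow from the ghost conjecture of Bergdall and Pollack \cite{BP2}, proved in that case by Liu, Truong, Xiao and Zhao \cite{LTXZ1,LTXZ2}. See \cite{Wang} for non-generic reducible cases. A refined halo theorem of An, Xiao and Zhao has been announced, and we have not seen it. Our main concern is irreducible $\rb_p$, where the slopes are not determined by $\rb$ and the multiplicities.

\subsection{Idea of the proof}
We factor $U_p=\Pi\circ\Phi$, where $\Pi$ is the Atkin--Lehner operator and $\Phi$ depends only on the action of $\GL_2(\ZZ_p)$. Over the boundary annulus, the leading minors of $\Phi$ turn out to be powers of $T$ times units. This gives a lower bound for the Newton polygon which is attained at intervals of length $d_1+d_2$ (twice that if $b=1$). In between, the polygon is confined to a region of height at most $\delta v(T)$. So only a bounded $T$-adic precision matters, and we gain further from the fact that the characteristic series has unramified coefficients. For the converse, we show that the completed homology can be made to approximate any regular hypersurface in the deformation space of $\rb_p$.

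Several ingredients are borrowed. The matrix estimates are those of \cite{LWX}. Working with one projective envelope at a time, producing ghost zeros from coranks, and comparing the power basis with the Mahler basis are ideas of \cite{LTXZ1,LTXZ2}. The latter paper also suggests that every second vertex should behave well in the irreducible case. Deducing periodicity from Atkin--Lehner symmetry is due to \cite{BP1,LWX}. Section~\ref{Sec:lift} adapts the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}, which was used to approximate prescribed rings in \cite{KR}.

\subsection{Structure of the paper}
Section~\ref{Sec:forms} sets up the matrix of $U_p$, and Section~\ref{Sec:minors} computes the leading minors of $\Phi$. Section~\ref{Sec:polygon} bounds the Newton polygon from both sides. Section~\ref{Sec:formula} proves Theorems~\ref{T:A} and \ref{T:B}. Sections~\ref{Sec:lift} and \ref{Sec:sharp} prove Theorem~\ref{T:C}.

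\subsection*{Conventions}
Our weights are normalized as in \cite{LWX}, so our $\kappa$ is the weight $x\kappa$ of \cite{WXZ}. Groups act on the right. We put $\lambda_j=j-\lfloor j/p\rfloor$ and $r^+=\max(r,0)$.

\section{Automorphic forms and the matrix of $U_p$}\label{Sec:forms}

\subsection{Setup}\label{S:setup}
Put $K=\GL_2(\ZZ_p)$. Let $I$ be the upper Iwahori subgroup, $I_1$ its pro-$p$ radical, $\Delta=\mu_{p-1}$, and $\Pi=\Matrix01p0$. Fix $\rb$, defined over a finite field $\FF$, and put $\calO=W(\FF)$. Let $H$ be the $\rb$-part of $\calO\llbracket D^\times\backslash D_f^\times/U^p\rrbracket$, which we assume to be nonzero. Finite subgroups of $D^\times$ have order prime to $p$, so $H$ is finite projective over $\calO\llbracket K\rrbracket$. We fix a decomposition
\[
H=\bigoplus_\sigma P_\sigma^{\oplus d(\sigma)},\qquad d(\sigma)=\dim S(\sigma),\qquad S(\sigma)=\Hom_K(H,\sigma),
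\]
where $P_\sigma$ is the projective envelope of the Serre weight $\sigma$.

We recall the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Ed}. If $\rb_p$ is reducible, then $T_p$ is invertible on each $S(\sigma)$, and $S(\Sym^b\otimes\det^j)\ne0$ forces the inertial characters of $\rb_p$ to be $\omega^{j+b+1}$ and $\omega^j$. If $\rb_p$ is irreducible, then $T_p$ is nilpotent on each $S(\sigma)$, and $S(\sigma)=0$ unless $\sigma$ is one of the two Serre weights of $\rb$.

\subsection{Factoring $U_p$}
Fix a weight disk, with universal character
$\kappa(x)=\omega(x)^a(1+T)^{\log\langle x\rangle/p}$. We use the rings
\[
\Lambda=\calO\llbracket T\rrbracket\ \subset\ \Lambda_1=\calO\llbracket T,y\rrbracket/(Ty-p)\ \subset\ \Lambda_2=\Lambda_1[\tau],\qquad\tau^2=T,
\]
and the ideal $\gothm=(p,T)$ of $\Lambda$. The ring $\Lambda_1$ is regular with maximal ideal $(T,y)$. Each weight with $0<v(T)<1$ gives a local homomorphism $\Lambda_1\to\calO_{\CC_p}$.

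Let $\calC$ and $\calC'$ be the modules of continuous $\Lambda$-valued functions, homogeneous of degree $\kappa$, of a column vector $(\xi,\eta)$ in $\ZZ_p\times\ZZ_p^\times$ and in $\ZZ_p^\times\times p\ZZ_p$ respectively. Matrices act by $(f\|\gamma)(u)=f(\gamma u)$. We view elements of $\calC$ as functions of $z=\xi/\eta$ and elements of $\calC'$ as functions of $z'=\eta/p\xi$. Then $\Pi:\calC'\to\calC$ just replaces $z'$ by $z$.

Put $k_i=\Matrix011i$ for $0\le i<p$. We have $K=I\sqcup\coprod_iIk_i$ and $k_i\Pi=\Matrix p0{ip}1$. Hence $U_p=\Pi\circ\Phi$ on $\Hom_I(H,\calC)$, where
\begin{align*}
\Phi&:\Hom_I(H,\calC)\to\Hom_I(H,\calC'),&(\Phi\varphi)(h)&=\textstyle\sum_i\varphi(hk_i^{-1})\|k_i,\\
\Pi&:\Hom_I(H,\calC')\to\Hom_I(H,\calC),&(\Pi\varphi)(h)&=\varphi(h\Pi^{-1})\|\Pi.
\end{align*}
The map $\Phi$ is defined for any $\calO\llbracket K\rrbracket$-module, so it respects the decomposition of $H$.

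\subsection{Bases and links}
Let $e_j$ be the sum of the monomials of $\binom zj$ of degree $\equiv j\bmod(p-1)$. It is an average over $\Delta$, so it is integer-valued, and the $e_j$ differ from the Mahler basis by an integral unitriangular matrix. The torus $\Delta^2$ acts on $e_j\in\calC$ by $\chi_j=\omega^j\times\omega^{a-j}$, and on $e_j\in\calC'$ by $\chi'_j=\omega^{a-j}\times\omega^j$.

The mod $p$ representation $\PS_j=\Ind_I^K\chi_j'$ is the space of homogeneous functions of degree $a-2j$ on $\FF_p^2\smallsetminus0$, twisted by $\det^j$. Let $b_j\in[1,p-1]$ be congruent to $a-2j$ modulo $p-1$. Then $\PS_j$ has the subrepresentation and quotient
\[
\sigma_j^+=\Sym^{b_j}\otimes\det{}^j,\qquad\sigma_j^-=\Sym^{p-1-b_j}\otimes\det{}^{j+b_j}.
\]
In $\Ind_I^K\chi_j$ the order is reversed. Both representations split if $b_j=p-1$. The next degree in which these two constituents occur is $j+b_j$.

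We call $(j,j+b_j)$ a \emph{link} for $\sigma_j^-$, of length $b_j$, if $\lfloor j/p\rfloor=\lfloor(j+b_j)/p\rfloor$. The links for a given $\sigma$ are disjoint. Indeed, $\sigma_j^-=\sigma^+_{j+b_j}$ if $b_j<p-1$, and the links of length $p-1$ are of the form $(kp,kp+p-1)$.

For each $\sigma$, fix an $\calO\llbracket I_1\rrbracket$-basis of $P_\sigma$ made of $\Delta^2$-eigenvectors. Sending one of them to an $e_j$ with the same eigencharacter, and the others to $0$, gives bases of $\Hom_I(P_\sigma,\calC)$ and $\Hom_I(P_\sigma,\calC')$. Each has one vector of \emph{degree} $j$ if $\sigma$ occurs in $\PS_j$, and none otherwise. We use the same bases for all copies of $P_\sigma$ in $H$.

\subsection{Estimates}\label{S:estimates}
By \cite[Proposition 3.14]{LWX}, the coefficient of $\binom zi$ in $\binom zj\|\gamma$ lies in $\gothm^{(i-j)^+}$ for $\gamma\in I$, and in $\gothm^{(i-\lfloor j/p\rfloor)^+}$ for $\gamma\in I\Matrix p001I$. These bounds survive the change to the $e_j$. So the entries with row degree $i$ and column degree $j$ satisfy
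\begin{equation}\label{E:LWX}
\Phi_{ij}\in\gothm^{(i-\lfloor j/p\rfloor)^+},\qquad(\Pi^{\pm1})_{ij}\in\gothm^{(i-j)^+}.
\end{equation}
As in \cite[\S2]{LWX}, the series $C(X)=\det(1-XU_p)=\sum c_nX^n\in\Lambda\llbracket X\rrbracket$ computed in this basis specializes at each weight to the characteristic series on $S^\dagger(\kappa)_\rb$.

The \emph{rescaled bases} are obtained by using $\tau^{j+\lfloor j/p\rfloor}e_j$ in place of $e_j$. In these bases $\Phi_{ij}$ is divisible by $\tau^{\lambda_i+\lambda_j}$ in $\Lambda_2$. The entry $\Pi_{ij}$ is divisible by $\tau^{\lambda_i-\lambda_j}$ if $i\ge j$, and by $\tau^{j-i}$ if $i\le j$. Thus $\overline\Pi=\Pi\bmod\tau$ is block diagonal with respect to the degree, except possibly in the positions $(i,j)=(kp,kp-1)$. Its $j$th diagonal block is the isomorphism of $\FF$-vector spaces
\[
\overline\Pi_j:\Hom_I(H,\chi'_j)\to\Hom_I(H,\chi_j).
\]
We subdivide $\overline\Pi_j$ according to $\sigma_j^\pm$.

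\begin{lemma}\label{L:Tp}
Up to nonzero scalars and the action of the center, $(\overline\Pi_j)_{++}$ is $T_p$ on $S(\sigma_j^+)$, and $(\overline\Pi_j^{\,-1})_{--}$ is $T_p$ on $S(\sigma_j^-)$. If $b_j=p-1$, the same holds with the signs exchanged.
\end{lemma}
\begin{proof}
By Frobenius reciprocity, the first block is a nonzero multiple of the composite
\[
S(\sigma_j^+)\hookrightarrow\Hom_K(H,\Ind\chi'_j)\xrightarrow{\ \Pi\ }\Hom_K(H,\Ind\chi_j)\twoheadrightarrow S(\sigma_j^+).
\]
This is given by a nonzero element of the Hecke algebra of $\sigma_j^+$ supported on $K\Pi K$, and such an element is unique up to a scalar. The other cases are the same.
\end{proof}

\section{The leading minors of $\Phi$}\label{Sec:minors}

\begin{notation}
In this section the bases are not rescaled. Let $\mu_j^\sigma\in\Lambda$ be the minor of $\Phi$ on $\Hom_I(P_\sigma,\calC)$ formed by the rows and columns of degree $<j$. Let $\lambda^\sigma_{<j}$ be the sum of the $\lambda_i$ over these degrees $i$. Put $\varepsilon_j^\sigma=1$ if $\sigma$ has a link $(i,i')$ with $i<j\le i'$, and $\varepsilon_j^\sigma=0$ otherwise. Put $T_r=\exp(pr)-1$.

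Let $r\ge0$ be congruent to $a$ modulo $p-1$, and filter $\Sym^r\FF^2$ by the powers of $\xi^p\eta-\xi\eta^p$. The $i$th graded piece is the subspace of $\PS_i$ of polynomial functions of degree $r-(p+1)i$. Let $Q_i(r)$ be the quotient of $\PS_i$ by this piece. If $Q_i(r)\ne0$, then the later pieces vanish. Therefore
\[
m_j^\sigma(r):=\sum_{i<\min(j,r+1-j)}[Q_i(r):\sigma]=\Big(\sum_{i<\min(j,r+1-j)}[\PS_i:\sigma]-[\Sym^r:\sigma]\Big)^+.
\]
Put $g_j^\sigma=\prod_r(T-T_r)^{m_j^\sigma(r)}$. For generic $\sigma$ these are the ghost polynomials of \cite{BP2,LTXZ1}, whose degrees were computed there.
\end{notation}

\begin{lemma}\label{L:degree}
We have $\deg g_j^\sigma=\lambda^\sigma_{<j}+\varepsilon_j^\sigma$.
\end{lemma}
\begin{proof}
Call a pair $i<i'$ an \emph{arc} for $\sigma$ if $i+i'\equiv a$ and $\sigma$ occurs in $Q_i(i+i')$. The degree counts the arcs with $i<j\le i'$. Write $i'=pi+b_i+(p-1)l$. Then $(i,i')$ is an arc for $\sigma_i^+$ exactly when $l<0$. It is an arc for $\sigma_i^-$ exactly when $l\le0$ and $(b_i,l)\ne(p-1,-1)$.

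Passing from $j$ to $j+1$ adds the arcs starting at $j$, which have $l\ge-j$. It removes the arcs ending at $j$, which have $i=j-b_i-(p-1)n$ and $l=pn+b_i-j$ with $n\ge0$. If $b_j<p-1$, then $b_i=p-1-b_j$ and $\sigma_i^\pm=\sigma_j^\mp$ for such $i$. The net changes for $\sigma_j^+$ and $\sigma_j^-$ are then
\[
j-\Big\lfloor\frac{j+b_j+1}p\Big\rfloor\qquad\text{and}\qquad j+1-\Big\lfloor\frac{j+b_j}p\Big\rfloor.
\]
If $b_j=p-1$, they are $\lambda_j$ and $\lambda_j+\mathbf 1_{p\mid j}-\mathbf 1_{p\mid j+1}$. In every case the change is $\lambda_j$, plus $1$ if a link starts at $j$, minus $1$ if a link ends at $j$.
\end{proof}

\begin{lemma}\label{L:value}
For $j\ge1$ we have
$\sum_\sigma\dim\sigma\cdot v\big(\mu_j^\sigma(T_{j-1})\big)=\sum_\sigma\dim\sigma\cdot v\big(g_j^\sigma(T_{j-1})\big)$.
\end{lemma}
\begin{proof}
At $T_{j-1}$ the weight is $x^{j-1}\omega^c$, where $c\in[1,p-1]$ is congruent to $a-j+1$. We show that both sides equal $(p+1)\binom j2+j(p-c)$.

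At this weight the polynomials of degree $<j$ are preserved. Since $\calO\llbracket K\rrbracket=\bigoplus P_\sigma^{\dim\sigma}$, the left side is the valuation of the determinant of $\Phi$ on them, for the module $\calO\llbracket K\rrbracket$. This map is $1\otimes A_c$ on $\Sym^{j-1}\calO^2\otimes\calO^{p+1}$. Here $A_c=(\omega^c(u\wedge u'))$, with $u,u'$ running over representatives of $\mathbb P^1(\FF_p)$ and with zero diagonal. The factor $p$ in $z'=\eta/p\xi$ contributes $(p+1)\binom j2$, so we need $v(\det A_c)=p-c$. For $c=p-1$ we have $\det A_c=\pm p$. For $c<p-1$, the reduction of $A_c$ has rank at most $c+1$, so $v(\det A_c)\ge p-c$. Equality follows from $A_cA_{p-1-c}=\pm p$.

On the right side put $s=r+1-j$, which runs over the positive integers congruent to $c$ modulo $p-1$. Put $\gamma(s)=(pj-s)^+-(j-s)^+$. Then
\[
\sum_\sigma\dim\sigma\cdot m_j^\sigma(r)=\big((p+1)\min(j,s)-j-s\big)^+=\gamma(s)-\gamma(ps),
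\]
and $v(T_r-T_{j-1})=1+v(s)$. Telescoping twice, the right side is
\[
\sum_s\big(\gamma(s)-\gamma(ps)\big)(1+v(s))=\sum_s\gamma(s)=\sum_{i=0}^{j-1}\big(pj-c-(p-1)i\big),
\]
which has the stated value.
\end{proof}

\begin{proposition}\label{P:minors}
We have $\mu_j^\sigma\in T^{\lambda^\sigma_{<j}+\varepsilon_j^\sigma}\Lambda_1^\times$.
\end{proposition}
\begin{proof}
Write $\mu,g,\lambda,\varepsilon$ for $\mu_j^\sigma,g_j^\sigma,\lambda^\sigma_{<j},\varepsilon_j^\sigma$. For $t\in[\frac12,1]$ let $V_t$ be the Gauss valuation on the circle $v(T)=t$. Define $\tilde\mu$ like $\mu$, but take as rows the coefficients of $z'^i/i!$ rather than those of $e_i$.

The coefficient of $z'^i/i!$ in $e_{i'}$ vanishes unless $i\equiv i'\bmod(p-1)$. In that case it is the coefficient of $X^{i'}$ in $\log(1+X)^i$, so it has valuation at least $-(i'-i)/(p-1)$. By \eqref{E:LWX}, $\tilde\mu$ is analytic on the disk $v(T)\ge\frac12$, and
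\begin{equation}\label{E:compare}
V_t(\mu)\ge\lambda t,\qquad V_t(\tilde\mu-\mu)\ge\lambda t+(p-1)t-1>(\lambda+1)t.
\end{equation}

We claim that $g$ divides $\tilde\mu$. At $T_r$ with $r\equiv a$ the weight is $x^r$. On forms with values in $\Sym^r$ we have $\Phi=\mathrm{Tr}_I^K-\mathrm{id}$, and the trace has rank at most $[\Sym^r:\sigma]$. The identity sends $z^i$ to a multiple of $z'^{r-i}$. So it contributes nothing to the columns of degree $i<\min(j,r+1-j)$ in the matrix defining $\tilde\mu$. That matrix therefore has corank at least $m_j^\sigma(r)$ at $T_r$, which proves the claim.

Put $h=\tilde\mu/g$. Lemma~\ref{L:degree} gives $V_t(g)=(\lambda+\varepsilon)t$. Hence $V_1(h)\ge V_{1/2}(h)\ge-\frac12$. As $\calO$ is unramified, $V_1(h)$ is an integer, so $V_1(h)\ge0$. This holds for every $\sigma$, and $\tilde\mu(T_{j-1})=\mu(T_{j-1})$. Lemma~\ref{L:value} now forces $h(T_{j-1})$ to be a unit. Therefore $V_1(h)=0$ and $V_{1/2}(h)\le0$.

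By \eqref{E:compare}, we get $V_1(\mu)=\lambda+\varepsilon$ and $V_{1/2}(\mu)\le(\lambda+\varepsilon)/2$. The first relation gives $\mu\in\gothm^{\lambda+\varepsilon}$. The second then says that the coefficient of $T^{\lambda+\varepsilon}$ in $\mu$ is a unit.
\end{proof}

\section{Bounding the Newton polygon from both sides}\label{Sec:polygon}

\begin{notation}
To the basis vector of type $\sigma$ and degree $j$ we attach a \emph{Hodge slope}. It is $\lambda_j+1$ if a link for $\sigma$ starts at $j$, it is $\lambda_j-1$ if one ends at $j$, and it is $\lambda_j$ otherwise. There is one exception: both ends of a link $(j,j+1)$ receive the slope $\lambda_j+\frac12$. Write $\nu_j^\pm$ for the Hodge slope of type $\sigma_j^\pm$ in degree $j$. Let $\HP(n)$ be the sum of the $n$ smallest Hodge slopes for $H$.

Two consecutive degrees of $\sigma$ form a \emph{tight pair} if they form a link for $\sigma$ of length at most $2$, or if they are $kp-1$ and $kp$. In the latter case $\dim\sigma$ is $2$ or $p-1$, and we call the pair \emph{special} if $\dim\sigma=2$. The tight pairs for $\sigma$ are disjoint. A special pair has Hodge slopes $\lambda_{kp}\mp1$. Any other tight pair has two equal Hodge slopes.
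\end{notation}

\begin{proposition}\label{P:LDU}
In the rescaled bases, $U_p$ is conjugate, by a matrix congruent to $1$ modulo $\tau$, to $\Pi'\sfD$ with $\Pi'\equiv\Pi\bmod\tau$. The matrix $\sfD$ is block diagonal and is the same on all copies of $P_\sigma$. Its blocks are as follows, where $\nu$ denotes the Hodge slope.
\begin{enumerate}
\item For a vector in no tight pair, an element of $T^\nu\Lambda_2^\times$.
\item For a non-special tight pair, an element of $T^\nu\GL_2(\Lambda_2)$. For a link of length $2$, it is $T^\nu$ times a matrix congruent to $\Matrix\alpha\beta\gamma0$ modulo $\tau$, with $\alpha$ a unit.
\item For a special pair, a matrix divisible by $T^{\lambda_{kp}-1}$ with determinant in $T^{2\lambda_{kp}}\Lambda_2^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $j_1<j_2<\cdots$ be the degrees of $\sigma$. Rescaling does not change the leading minors of $\Phi$. By \S\ref{S:estimates}, any other $n\times n$ minor is divisible by
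\[
T^{\lambda_{j_1}+\dots+\lambda_{j_n}}\cdot\tau^{\lambda_{j_{n+1}}-\lambda_{j_n}},
\]
and the last factor occurs twice if neither its rows nor its columns are the first $n$. By Proposition~\ref{P:minors}, it is divisible by $\tau$ times the leading minor, unless $(j_n,j_{n+1})$ is tight.

Apply Gaussian elimination, keeping the tight pairs as blocks. This gives $\Phi=\mathsf L\sfD\mathsf R$ with $\mathsf L$ and $\mathsf R$ block unitriangular. By Cramer's rule, their off-diagonal entries are ratios of a non-leading minor to a leading minor of the same size, taken at the end of a block. So these entries are divisible by $\tau$, and they tend to $0$ down each column of $\mathsf L$. The entries of a block of $\sfD$ starting in position $n$ are $n\times n$ minors divided by the leading minor of size $n-1$. Its determinant is a ratio of leading minors. This gives (1)--(3). Finally take $\Pi'=\mathsf R\Pi\mathsf L$.
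\end{proof}

\begin{theorem}\label{T:structure}
There is an infinite set $\calV\ni0$ of vertices of $\HP$ with the following properties. Let $\UP$ be the polygon joining the points $(n,\HP(n))$ for $n\in\calV$.
\begin{enumerate}
\item For $n\in\calV$ we have $c_n\in T^{\HP(n)}\Lambda_1^\times$.
\item For every $n$ we have $c_n\in T^{E_n}\Lambda_1$, where $E_n$ is an integer with
\[
E_n\ge\HP(n)\qquad\text{and}\qquad E_n\ge\min\{\UP(n),\ \UP(n)+1-\delta(\rb)\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Expanding the principal minors of $\Pi'\sfD$ shows that $T^{\HP(n)}$ divides $c_n$ in $\Lambda_2$. Let $\bar c_n\in\FF\llbracket y\rrbracket$ be the reduction of the quotient modulo $\tau$. Since $\Lambda_2=\Lambda_1\oplus\tau\Lambda_1$, we may always take $E_n=\lceil\HP(n)\rceil$, and we may take $E_n>\HP(n)$ if $\bar c_n=0$.

Suppose that $n$ is a vertex of $\HP$ which does not separate a special pair. Let $J$ be the set of the $n$ vectors of smallest Hodge slope. The principal minor of $\sfD$ on $J$ is then its only $n\times n$ minor of the least possible order, so
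\begin{equation}\label{E:vertex}
\bar c_n=\text{unit}\cdot\det\overline\Pi_{J,J}.
\end{equation}
In particular $\bar c_n$ is a unit if $J$ consists of all vectors up to some degree.

\emph{Case 1: $\rb_p$ is reducible.} Let $\calV$ be the set of all vertices, so that $\UP=\HP$ and only (1) needs proof. By \S\ref{S:setup}, $\sigma_j^+$ and $\sigma_j^-$ can both occur in $H$ only if $b_j=p-1$. So by Lemma~\ref{L:Tp}, the determinant in \eqref{E:vertex} is, up to a unit, a product of factors $\det\overline\Pi_j$ and $\det T_p$. It is therefore a unit.

It remains to treat a vertex $n$ separating a special pair $(kp-1,kp)$. Put $\lambda=\lambda_{kp}$. The other constituent of $\PS_{kp}$ does not occur in $H$, so no Hodge slope lies in $(\lambda-1,\lambda+1)$. Specialize to a weight $x^{k-1}\psi$ in our disk, with $\psi$ of conductor $p^2$. By \eqref{E:LWX},
\[
\min_i\big(v(c_i)-i\lambda v(T)\big)\ \ge\ v(T)\sum\min(0,\lambda_j-\lambda),
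\]
where the sum is over the basis and $j$ is the degree. Both sides are additive in direct sums. For the whole space of a neat level, equality holds, because the Newton polygon touches the lower bound of \cite{LWX} at the end of the classical subspace \cite[proof of Theorem 1.3, Step I]{LWX}. Our $H$ is a direct summand of such a space: shrink $U^p$ by an index prime to $p$. So equality holds for $H$. No link crosses from $kp-1$ to $kp$, so the right side is $(\HP(n)-n\lambda)v(T)$. Only $i=n$ can attain this value, and hence $\bar c_n$ is a unit.

\emph{Case 2: $\rb_p$ is irreducible and $b=1$.} The degrees come in pairs $\{j,j+1\}$ with $b_j=1$. The Hodge slopes of one pair are strictly smaller than those of the next. Let $\calV$ consist of the boundaries between pairs, so that (1) follows from \eqref{E:vertex}. In a pair there are $2d_2$ equal Hodge slopes, $d_1$ smaller ones and $d_1$ larger ones. The outer slopes differ from the middle ones by at most $\frac32$. Thus $\UP-\HP\le\frac32d_1$, which gives (2).

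\emph{Case 3: $\rb_p$ is irreducible and $b\ne1$.} Now $\overline\Pi$ is block diagonal. Both $d_1$ and $d_2$ are positive, since $\overline\Pi_j$ is invertible and $T_p$ is nilpotent. The Hodge slopes in one degree are smaller than those in the next, except that the two ends of a link of length $2$ have the same slope.

We compute the polynomial $\sum\bar c_nX^n$ along an edge of $\HP$ of slope $\nu$, with left end $n_0$. In $1-T^{-\nu}X\Pi'\sfD$, multiply each column of slope $\nu'<\nu$ by $T^{\nu-\nu'}$, reduce modulo $\tau$, and multiply by $\overline\Pi^{\,-1}$. The polynomial is seen to be
\[
\text{unit}\cdot X^{n_0}\det\big((\overline\Pi^{\,-1})_{\ge\nu}-X\overline\sfD_\nu\big).
\]
Here we keep only the degrees that meet the edge, and in them only the vectors of slope $\ge\nu$. The matrix $\overline\sfD_\nu$ is the reduction of $T^{-\nu}\sfD$ on these vectors. Unless the edge is a whole degree with $\nu_j^+=\nu_j^-$, there are three possibilities. In each we use Lemma~\ref{L:Tp}.
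\begin{itemize}
\item The edge is the part of type $\sigma$ in degree $j$, and it has the smaller slope in that degree. The determinant is a unit times $\det(1-\alpha X(\overline\Pi_j)_{\sigma\sigma})=1$, where $\alpha$ is a unit.
\item The edge is the part of type $\sigma$ in degree $j$, and it has the larger slope. The determinant is $\det((\overline\Pi_j^{\,-1})_{\sigma\sigma}-\alpha X)=(-\alpha X)^{d(\sigma)}$.
\item The edge comes from a link $(j,j+2)$ for $\sigma$. Taking a Schur complement, the determinant is a unit times
\[
\det\big((\overline\Pi_j^{\,-1})_{\sigma\sigma}-\alpha X-\beta\gamma X^2(\overline\Pi_{j+2})_{\sigma\sigma}\big)=(-\alpha X)^{d(\sigma)},
\]
because the two matrices are commuting nilpotent operators on $S(\sigma)$.
\end{itemize}
Thus $\bar c_n$ is a unit when $n$ is a boundary between two degrees. Moreover $\bar c_n=0$ when $n$ lies strictly inside a degree with $\nu_j^+\ne\nu_j^-$.

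Let $\calV$ consist of the boundaries between degrees; here we count the midpoint of an edge of the third kind as a vertex. Inside a degree with $\nu_j^+=\nu_j^-$ we have $\UP=\HP$. Inside any other degree, $\HP$ takes integer values and we may take $E_n=\HP(n)+1$. There
\[
\UP-\HP\le|\nu_j^--\nu_j^+|\cdot\frac{d_1d_2}{d_1+d_2}\le\delta(\rb),
\]
since $|\nu_j^--\nu_j^+|$ is at most $2$, and at most $1$ if $b=0$.
\end{proof}

\begin{remark}
Let $U^p$ be neat, so that the whole space has $t$ basis vectors in each degree. The proof shows that for $0<v(T)<1$ the $n$th slope on $S^\dagger(\kappa)$, counted from $n=0$, is within $2v(T)$ of $\lambda_{\lfloor n/t\rfloor}v(T)$. This sharpens \cite[Theorem B]{WXZ} with no condition on $\delta$.
\end{remark}

\section{The exact formula}\label{Sec:formula}

Theorems~\ref{T:A} and \ref{T:B} both come from the following statement.

\begin{theorem}\label{T:constancy}
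Let $F\in\ZZ_p[T]$ be either the constant $p$ or an Eisenstein polynomial of degree at least $2$. On each weight disk, $v(T)^{-1}\Sl(S^\dagger(\kappa)_\rb)$ is constant on the set
\[
0<v(T)<1,\qquad v(F(T))\ge\delta(\rb)\,v(T).
\]
\end{theorem}
\begin{proof}
Put $F_1=F/T\in\Lambda_1$. Then $(T,F_1)$ is the maximal ideal, so $\Lambda_1/F_1$ is a discrete valuation ring with uniformizer $T$. Write
\[
c_n=T^{E_n}(T^{i_n}u_n+F_1c'_n),\qquad u_n\in\Lambda_1^\times,\quad c'_n\in\Lambda_1,\quad0\le i_n\le\infty.
\]
On the given set, Theorem~\ref{T:structure}(2) shows that $v(T^{E_n}F_1)\ge\UP(n)v(T)$. Hence
\[
\min\{v(c_n(T)),\ \UP(n)v(T)\}=\min\{E_n+i_n,\ \UP(n)\}\cdot v(T).
\]
By Theorem~\ref{T:structure}(1), the Newton polygon is the lower convex hull of these numbers.
\end{proof}

Theorem~\ref{T:B} is the case $F=p$.

\subsection{Proof of Theorem~\ref{T:A}}\label{S:proofA}
Let $T_*$ be the coordinate of $x^k\psi$, and let $F$ be its minimal polynomial. Then $T_*$ is a uniformizer of $\QQ_p(\mu_{p^{m-1}})$. So $F$ is Eisenstein, and $F'(T_*)$ generates the different, of valuation $m-1-\frac1{p-1}$. Two distinct roots of $F$ differ by an element of valuation at most $\frac1{p-1}$. Thus, when $v(T-T_*)\ge s+1$,
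\begin{equation}\label{E:different}
v(F(T))=v(T-T_*)+m-1-\tfrac1{p-1}\ \ge\ B(m,s)\,v(T),
\end{equation}
with equality if $v(T-T_*)=s+1$. By Theorem~\ref{T:constancy}, if $\delta(\rb)\le B(m,s)$, then the slopes are constant on the disk $v(T-T_*)\ge s+1$.

(1) For $k\ge0$, the exact sequence given by $(d/dz)^{k+1}$ (see \cite[\S7]{Bu} and \cite[\S3]{WXZ}) yields
\begin{equation}\label{E:theta}
\Sl\big(S^\dagger(x^k\psi)_\rb\big)=\Sl\big(S_{k+2}(\psi)_\rb\big)\cup\Big(k+1+\Sl\big(S^\dagger(x^{-k-2}\psi)_{\rb(-k-1)}\big)\Big).
\end{equation}
Take $k=0$. By the constancy just proved, we may replace $\psi$ by $\psi\langle x\rangle^w$ on the left, and $x^{-2}\psi$ by $\psi\omega^{-2}$ on the right. Iterating gives \eqref{E:formula}. The statement on classical forms follows by inserting \eqref{E:formula} into \eqref{E:theta} for the character $\psi\omega^{-k}$.

(2) Put $Q=p^s(p-1)$. The slopes $\beta_1\le\beta_2\le\cdots$ on $S^\dagger(x^k\psi)_\rb$ depend only on $k$ modulo $Q$. So do the slopes $\beta_i^*$ on the $\rb\otimes\bar\psi^{-1}$-part of $S^\dagger(x^k\psi^{-1})$. For $k\ge0$ let $N_k=\dim S_{k+2}(\psi)_\rb$. This is the number of basis vectors of degree $<(k+1)p^{m-1}$, so $N=N_{k+Q}-N_k$ is independent of $k$. The first $N_k$ slopes are the classical ones. Twisting by $\psi^{-1}$ gives the Atkin--Lehner relation $\beta_i+\beta^*_{N_k+1-i}=k+1$ for $i\le N_k$; see \cite[Proposition 3.22]{LWX}. Comparing $k$ with $k+Q$ for large $k$, we obtain $\beta_{i+N}=\beta_i+Q$ for all $i$. \qed

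\section{Prescribing a local equation by auxiliary primes}\label{Sec:lift}

\begin{hypothesis}\label{H:rho}
From now on $p\ge7$, and $\rb:G_\QQ\to\GL_2(\FF_p)$ is surjective, has cyclotomic determinant, and is unipotent on inertia at every $\ell\ne p$. We assume that $\rb_p$ is absolutely irreducible, with $b=0$ or $b\ge3$ in the notation of \S\ref{S:main}.
\end{hypothesis}

\begin{example}\label{Ex:rho}
For every $p\ge7$ there is such a $\rb$ with $b=0$. Take a curve $y^2+xy=x^3+a_4x+a_6$ over $\ZZ$ with good supersingular reduction at $p$. By the Chinese remainder theorem, we can choose $a_6$ so that the invariants $1-48a_4$ and $-1+72a_4-864a_6$ are coprime. The curve is then semistable, and the representation on its $p$-torsion is surjective by \cite[Proposition 21]{Se}. An example with $b=10$ is a twist of the representation of Ramanujan's cusp form modulo $2411$.
\end{example}

\subsection{Deformation conditions}
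All deformations have cyclotomic determinant $\chi_{\rm cyc}$. Let $R\cong\ZZ_p\llbracket x_1,x_2,x_3\rrbracket$ be the deformation ring of $\rb_p$, and put $\Ad=\mathrm{ad}^0\rb$. Call a prime $q\equiv2\bmod p$ \emph{nice} if $\rb$ is unramified at $q$ and $\rb(\Frob_q)$ has eigenvalues $2$ and $1$. The letter $S$ will denote a set consisting of the primes $\ne p$ where $\rb$ ramifies and finitely many nice primes. Let $G_S$ be the Galois group unramified outside $S\cup\{p,\infty\}$, and $R^{\rm un}_S$ its deformation ring.

At $\ell\in S$, a deformation is \emph{Steinberg} if it is conjugate to a twist of $\Matrix{\chi_{\rm cyc}}*01$ by the unramified character of order at most $2$ determined by $\rb$. This condition is formally smooth, and its tangent space $L_\ell$ has dimension $h^0(G_\ell,\Ad)$; see \cite{Ra,Ta}. Let $R_S$ be the quotient of $R_S^{\rm un}$ that is Steinberg at all $\ell\in S$.

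At a nice prime $q$, the groups $H^1_{\rm ur}(G_q,\Ad)$ and $H^1_{\rm ur}(G_q,\Ad(1))$ are lines, and $H^1(G_q,\Ad)=H^1_{\rm ur}\oplus L_q$. Let $\mathrm{ur}_q:H^1(G_q,\Ad)\to\FF_p$ be the first projection, followed by the diagonal entry at $\Frob_q$ that belongs to the eigenvalue $2$.

Let $\Sel_S\subset H^1(G_S,\Ad)$ be defined by the conditions $L_\ell$ at $\ell\in S$ and $0$ at $p$. If it vanishes, then $R\to R_S$ is surjective. By the Greenberg--Wiles formula, the dual Selmer group $\Sel_S^*$ has dimension $\dim\Sel_S+1$.

\begin{lemma}\label{L:cheb}
Let $C$ be an Artinian quotient of $R_S^{\rm un}$, let $\alpha\in\gothm_C$, and let $\vartheta$ be a nonzero linear form on $H^1(G_S,\Ad(1))$. There is a nonempty Chebotarev class of nice primes $q$, defined in a finite quotient of $G_S$, such that $\rho_C(\Frob_q)$ has eigenvalues $q(1+\alpha)$ and $(1+\alpha)^{-1}$, and such that $\phi|_{G_q}=0$ if and only if $\vartheta(\phi)=0$.
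\end{lemma}
\begin{proof}
The image of $\rho_C$ contains $\SL_2(C)$. By \cite{Bo} it is enough to see this modulo $\gothm_C^2$. There it holds because $\Ad$ is absolutely irreducible, $\SL_2(\ZZ/p^2)\to\SL_2(\FF_p)$ does not split, and $H^1(\GL_2(\FF_p),\Ad)=0$. So some $g\in G_S$ with $\omega(g)=2$ has the required image.

The image also contains the scalars $\Delta$, which act nontrivially on $\Ad(1)$. Hence $H^1(\operatorname{im}\rho_C,\Ad(1))=0$, and $\ker\rho_C$ surjects onto $\Hom(H^1(G_S,\Ad(1)),\Ad(1))$. We can therefore adjust $g$ by an element of $\ker\rho_C$ to meet the last condition.
\end{proof}

\begin{proposition}\label{P:approx}
Let $f\in\gothm_R$ and $n\ge2$. There is a set $S$ of odd cardinality such that $R\to R_S$ is surjective and kills some $f'\equiv f\bmod\gothm_R^n$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We first lift $\rb$ to $A_n=R/\gothm_R^n$, so that the lift is tautological at $p$ and Steinberg at some set $S$. Let $A'\to A$ be a surjection of Artinian quotients of $R$ with kernel of order $p$, and suppose that such a lift $\rho_A$ is given.

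Adding primes from Lemma~\ref{L:cheb} with $\alpha=0$, we may assume that no nonzero class in $H^1(G_S,\Ad(1))$ is locally trivial on $S\cup\{p\}$. Local lifts exist, so by Poitou--Tate duality $\rho_A$ lifts to some $\rho'$ over $A'$. For $\ell\in S\cup\{p\}$, choose $z_\ell\in H^1(G_\ell,\Ad)$ which corrects $\rho'$ to the required local form. Put $\vartheta(\phi)=\sum_\ell\langle z_\ell,\phi\rangle_\ell$. If $\vartheta$ vanishes on $H^1(G_S,\Ad(1))$, then $(z_\ell)$ comes from a global class and we are done.

Otherwise choose $\phi_0$ with $\vartheta(\phi_0)=1$. Let $\calQ$ be the class given by Lemma~\ref{L:cheb} for this $\vartheta$, for $\alpha=0$, and for $C$ the quotient of $R_S^{\rm un}$ by a large power of its maximal ideal. At $q\in\calQ$ the lift $\rho'$ is Steinberg, and all of $H^1(G_S,\Ad)$ vanishes. Poitou--Tate duality gives two classes, both ramified at $q$:
\[
h_q\in H^1(G_{S\cup\{q\}},\Ad)\ \text{ restricting to }(z_\ell),\qquad\phi_q\in H^1(G_{S\cup\{q\}},\Ad(1)).
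\]
For $q'\ne q$ in $\calQ$, write $\phi_q|_{G_{q'}}=t(q,q')\,\phi_0|_{G_{q'}}$. Reciprocity for $h_{q'}$ and $\phi_0$ gives $\langle h_{q'},\phi_0\rangle_{q'}=-1$. Reciprocity for $h_{q'}$ and $\phi_q$ then gives
\[
\langle h_{q'},\phi_q\rangle_q=t(q,q')-\textstyle\sum_\ell\langle z_\ell,\phi_q\rangle_\ell.
\]
So for fixed $q$, the number $\mathrm{ur}_q(h_{q'})$ is a bijective function of $t(q,q')$.

Choose $\beta\in\FF_p$ so that $\calQ_\beta=\{q\in\calQ:\mathrm{ur}_q(h_q)=\beta\}$ has positive upper density, and take distinct $q_1,\dots,q_N\in\calQ_\beta$. The modules $\Ad$ and $\Ad(1)$ are absolutely irreducible and not isomorphic, and only $h_{q_i}$ and $\phi_{q_i}$ ramify at $q_i$. Hence these $2N$ classes cut out an extension with group $\Ad^N\oplus\Ad(1)^N$ of the field defining $\calQ$. As $q'$ runs over $\calQ$, the $2N$ numbers $\mathrm{ur}_{q'}(h_{q_i})$ and $\mathrm{ur}_{q_i}(h_{q'})$ are therefore jointly equidistributed.

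The $q'$ for which no $i$ makes both numbers equal to $-\beta$ have relative density $(1-p^{-2})^N$. Taking $N$ large, we find $q,q'\in\calQ_\beta$ with $\mathrm{ur}_{q'}(h_q)=\mathrm{ur}_q(h_{q'})=-\beta$. The class $(h_q+h_{q'})/2$ restricts to $(z_\ell)$ and lies in $L_q$ and $L_{q'}$. Correcting $\rho'$ by it gives the required lift for $S\cup\{q,q'\}$.

\emph{Step 2.} Suppose that some $\phi\in\Sel_S^*$ is nonzero at a nice prime $q$. By reciprocity, a class satisfying the conditions of $\Sel_S$ away from $q$ is then unramified at $q$. In the remaining uses of Lemma~\ref{L:cheb} we take $\vartheta$ nonzero on $\Sel_S^*$, so that this applies.

If $0\ne h\in\Sel_S$, then the lift of Step 1 and the class $h$ define a surjection $R_S^{\rm un}\to A_n\times_{\FF_p}\FF_p[\epsilon]/(\epsilon^2)$. Take $q$ with $\alpha=(0,\epsilon)$. The lift to $A_n$ is Steinberg at $q$, and $\Sel_{S\cup\{q\}}$ is a subspace of $\Sel_S$ not containing $h$. Repeating this, we reach $\Sel_S=0$. Adding if necessary one more prime with $C=A_n$ and $\alpha=0$, we make $\#S$ even.

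\emph{Step 3.} Take $q$ with $C=A_n$ and $\alpha=f$. Let $R'$ be the deformation ring that is Steinberg at $S$ and unrestricted at $q$. By Step 2, $R\to R'$ is surjective. Over $R'$, a lift of $\Frob_q$ has an eigenvalue $(1+\alpha')^{-1}$ with $\alpha'\in\gothm_{R'}$. Lift $\alpha'$ to $f'\in R$. The map $R'\to A_n$ shows that $f'\equiv f\bmod\gothm_R^n$, and $f'$ vanishes in the quotient $R_{S\cup\{q\}}$ of $R'$.
\end{proof}

\section{Sharpness of the bounds}\label{Sec:sharp}

\subsection{Facts from the $p$-adic Langlands correspondence}
We work on the weight disk with $a=0$, and with $\calO=\ZZ_p$. Twisting $\calC$ and $\calC'$ by $\kappa(\det)^{-1/2}$, where $\kappa(p)=1$, makes the center of $K$ act trivially. Globally this is multiplication by a Hecke character congruent to $1$, which changes neither $U_p$ nor $\rb$. So we may replace $H$ and the $P_\sigma$ by their coinvariants under the center. The matrices of $\Phi$ do not change, since $K$ is the product of $1+p\ZZ_p$ and a subgroup on which the twist is trivial.

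Let $\pi$ be the supersingular representation of $\mathrm{PGL}_2(\QQ_p)$ attached to $\rb_p$, and let $\widetilde P$ be the projective envelope of $\pi^\vee$. We use the following results of Pa\v sk\=unas.
\begin{enumerate}
\item[(P1)] We have $\operatorname{End}\widetilde P=R$. The module $\widetilde P$ is flat over $R$, and $\widetilde P/\gothm_R=\pi^\vee$. Every object of the block of $\pi$ has the form $\widetilde P\widehat\otimes_RM$ \cite[Theorem 1.5 and \S6]{Pa2}.
\item[(P2)] $\widetilde P$ is projective as a compact $\mathrm{PGL}_2(\ZZ_p)$-module. The module $M(\sigma)=\Hom_K(\widetilde P,\sigma)^\vee$ vanishes unless $\sigma$ is a Serre weight of $\rb$. In that case it is free of rank one over $\FF_p\llbracket T_p\rrbracket$, and $R$ acts through a surjection onto this ring \cite[\S\S5--6]{Pa3}; see also \cite{CEGGPS}.
\item[(P3)] Write $\pi^{I_1}=\chi\oplus\chi'$. Then $\pi/\pi^{I_1}$ is a sum of four uniserial representations of $I$, whose $n$th constituents are the twists of $\chi$ and $\chi'$ by $(\omega\times\omega^{-1})^{\pm n}$ \cite[Theorem 1.2 and its proof]{Pa1}.
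\item[(P4)] $H$ lies in the block of $\pi$, and the resulting action of $R$ on $H$ agrees with its action through the Hecke algebra \cite[\S5]{Pa4}; see also \cite[\S3.5]{Pan}.
\end{enumerate}

\begin{proposition}\label{P:global}
Let $f\in\gothm_R\smallsetminus\gothm_R^2$ and $n\ge2$. There are $D$ and $f'\equiv f\bmod\gothm_R^n$ such that $H\cong\widetilde P/f'\widetilde P$ for maximal $U^p$.
\end{proposition}
\begin{proof}
Take $S$ and $f'$ from Proposition~\ref{P:approx}, and let $D$ ramify exactly at $S\cup\{\infty\}$. By \cite{KW} and \cite{DT}, a twist of $\rb$ arises from a newform of weight $b+2\le p-2$ and trivial character whose level is the product of the primes in $S$. Hence $H\ne0$. The Hecke algebra of $H$ is a quotient of $R_S$. By (P1) and (P4), $H=\widetilde P\otimes_RM$ for a finite $R$-module $M$ killed by $f'$.

Both $H$ and $\widetilde P$ are projective over $\mathrm{PGL}_2(\ZZ_p)$, and $\widetilde P$ is $R$-flat. So $\mathrm{Tor}_i^R(M(\sigma),M)=0$ for $i>0$. Since $M(\sigma)$ is the quotient of $R$ by three regular parameters, $M$ has depth $3$. It is therefore free over the regular ring $R/f'$. The Hecke operators act through $R$, so multiplicity one for the above newforms shows that the rank is $1$.
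\end{proof}

\subsection{A universal family of rank two}\label{S:universal}
Choose $\theta\in\gothm_R$ acting as a uniformizer on both nonzero $M(\sigma)$. By (P2), $\widetilde P$ is the direct sum of the two modules $P_\sigma\llbracket\theta\rrbracket$. Hence \S\ref{S:estimates}, Lemma~\ref{L:Tp} and Proposition~\ref{P:LDU} apply to $\widetilde P$, with coefficients in $\Lambda_2\llbracket\theta\rrbracket$.

Let $\calL$ be the $\tau$-adically completed span of the rescaled $e_j$, and let $\calL^*$ be its $\Lambda_2$-dual. Put $\calS(P)=P\widehat\otimes_{\ZZ_p\llbracket I\rrbracket}\calL^*$. This functor is right exact. On $\calS(H)$ and $\calS(\widetilde P)$, the operator $U_p$ acts by the transpose of the matrix studied above.

By the Chinese remainder theorem we can choose a degree $j\ge p$ as follows.
\begin{itemize}
\item If $b\ge3$, then $\sigma_j^+$ is the first Serre weight of $\rb$ and $p\mid j+b_j+1$.
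\item If $b=0$, then $\sigma_j^\pm$ are the Serre weights of $\rb$ and $p\mid j$.
\end{itemize}
Put $g=\nu_j^--\nu_j^+$. It equals $2$ in the first case and $1$ in the second.

There are no tight pairs, and the Hodge slopes of different degrees are strictly separated. The usual $\tau$-adic successive approximation (the Hodge--Newton decomposition, as in \cite[Theorem 1.6.1]{Ka}) gives a $U_p$-stable decomposition
\[
\calS(\widetilde P)=\calS_{<j}\oplus\calB\oplus\calS_{>j}
\]
which lifts the decomposition by degree modulo $\tau$. On each summand $U_p$ still has the shape of Proposition~\ref{P:LDU}. As the slopes are separated, the summands are stable under $R$. They are also stable under the semilinear involution $\tau\mapsto-\tau$ that fixes the $e_i$. The module $\calB$ is free of rank $2$ over $\Lambda_2\llbracket\theta\rrbracket$, and it carries the operators
\[
u_1=T^{-\nu_j^+}U_p,\qquad u_2=T^{\nu_j^-}U_p^{-1}.
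\]
Put
\[
\calY=\Lambda_1\llbracket u_1,u_2\rrbracket/(u_1u_2-T^g),\qquad\overline\calY=\calY/(T,y).
\]
We have $\calB/\tau=M_j\llbracket y\rrbracket$ as an $R$-module, where $M_j=\Hom_I(\widetilde P,\chi_j)^\vee$. Let $J\subset R$ be the annihilator of $M_j$.

\begin{lemma}\label{L:iota}
The module $\calB$ is free of rank one over $\calY[\tau]$, and $R$ acts on it through a homomorphism $\iota:R\to\calY$. We have $\iota(J)\subset T\calY$ and $\iota(\gothm_R)\subset(T,u_1,u_2)$. The image of $\theta$ is a uniformizer on both branches of $\overline\calY$.
\end{lemma}
\begin{proof}
The determinant of $u_1$ is a unit times $T^g$. By Lemma~\ref{L:Tp} and (P2), its trace is congruent to a unit times $\theta$ modulo $\tau$. Modulo the maximal ideal, $u_1$ is nilpotent and nonzero. So $\calB$ is free of rank one over $\Lambda_2\llbracket\theta\rrbracket[u_1]$, which is the centralizer of $u_1$. The involution shows that the characteristic polynomial of $u_1$ is defined over $\Lambda_1\llbracket\theta\rrbracket$, and that $R$ acts through $\Lambda_1\llbracket\theta\rrbracket[u_1]$.

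The trace equals $u_1+\text{unit}\cdot u_2$. Thus $\Lambda_1\llbracket\theta\rrbracket[u_1]$ is a quotient of the domain $\calY$. It has the same dimension, so it equals $\calY$. The assertions on $\theta$ and $J$ follow. The prime ideal $(T,u_1,u_2)$ contains the image of $(J,\theta)$. Since $R/(J,\theta)$ is Artinian, it contains $\iota(\gothm_R)$.
\end{proof}

The next lemma says that $R$ sees the weight to first order. This is what makes $B(m,s)$ exactly sharp.

\begin{lemma}\label{L:onto}
The map $J\to\overline\calY$ given by $r\mapsto\iota(r)/T$ is surjective. If $b\ge3$, then $R\to\overline\calY$ is also surjective.
\end{lemma}
\begin{proof}
The maximal ideal $\gothn$ of $\FF_p\llbracket I_1/(1+p\ZZ_p)\rrbracket$ is generated by the $\Delta^2$-eigenvectors
\[
Y=-\sum_{\zeta\in\Delta}\zeta^{-1}\Matrix1\zeta01,\qquad Z=-\sum_{\zeta\in\Delta}\zeta^{-1}\Matrix10{p\zeta}1,
\]
and conjugation by $\Pi$ exchanges them. The coefficient of $e_{i-1}$ in $e_i\|Y$ is $1$. The coefficient of $e_{i+1}$ in $e_i\|Z$ is $(i+1)T$ modulo $T^2$, because $\kappa(1+p\zeta z)\equiv1+\zeta Tz\bmod(p,T^2)$. All other terms change the degree by at least $p-2$. By \S\ref{S:estimates}, $\gothn$ therefore acts on $\calL/y$ by multiples of $\tau$. Moreover, modulo $\tau^3$,
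\begin{equation}\label{E:YZ}
ZY\text{ and }YZ\text{ act diagonally, by }(i+1)T\text{ and }iT\text{ in degree }i.
\end{equation}
Since $b\not\equiv\pm1,\pm2\bmod(p-1)$, (P3) shows that $\chi_j$ and $\chi'_j$ do not occur in $\pi^\vee\gothn/\pi^\vee\gothn^3$. So the two eigenvectors $h$ that generate $\pi^\vee$ satisfy
\begin{equation}\label{E:relations}
hZY,\ hYZ\in\pi^\vee\gothn^3.
\end{equation}

Suppose that $b\ge3$. Applying \eqref{E:YZ} and \eqref{E:relations} to $ZY-YZ$, we find that $\mathcal X=\calS(\pi^\vee)/y$ satisfies $T\mathcal X\subset\tau^3\mathcal X$. Hence $T\mathcal X=0$. The module $\calB/(\gothm_R,y)$ is a summand of $\mathcal X$, so $\calY/(\gothm_R,y)=\overline\calY/\gothm_R\cong M_j/\gothm_R$. This space has dimension one. Thus $R\to\calY/y$ is surjective, which gives both claims.

Suppose that $b=0$. The module $M_j$ is the direct sum of the two $M(\sigma)$. The diagonal entries of the invertible matrix $\overline\Pi_j$ are not units, so an off-diagonal entry identifies the two summands as $R$-modules. Hence $\gothm_R=(\theta,J)$.

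An element $r\in J$ acts on the two generators of $\widetilde P/p$ by a $\Delta^2$-invariant matrix with entries in $\gothn\llbracket\theta\rrbracket$. Modulo $\gothn^3$ this matrix is $r_1ZY+r_2YZ$, for unique $r_1,r_2\in\mathrm M_2(\FF_p\llbracket\theta\rrbracket)$. Since $p\mid j$, \eqref{E:YZ} shows that $\iota(r)/T$ acts on $M_j$ by $r_1$.

The four independent relations \eqref{E:relations} hold in $\pi^\vee=\widetilde P/(\theta,J)$, and each $r$ contributes at most two of them. So the linear map $r\mapsto(r_1,r_2)\bmod\theta$ has rank at least $2$. As $r$ commutes with $\Pi$, the matrices $r_1$ and $r_2$ are conjugate. Hence $r\mapsto r_1\bmod\theta$ already has rank at least $2=\dim\overline\calY/\theta$. Nakayama's lemma completes the proof.
\end{proof}

\begin{theorem}\label{T:sharp}
Assume Hypothesis~\ref{H:rho}. Let $d_1,d_2$ be positive integers, equal if $b=0$. Let $F\in\ZZ_p[T]$ be an Eisenstein polynomial of degree at least $2$. There is a $D$ such that, for maximal $U^p$, the representation $\rb$ has multiplicities $d_1,d_2$ and the following holds on the weight disk with $a=0$. For $0<v(T)<1$, the multiset $v(T)^{-1}\Sl(S^\dagger(\kappa)_\rb)$ equals its value at the roots of $F$ if and only if
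\[
v(F(T))\ge\delta(\rb)\,v(T).
\]
\end{theorem}
\begin{proof}
Put $F_1=F/T$ and $\delta=gd_1d_2/(d_1+d_2)$. Each $\varphi\in\calY$ can be written uniquely as
\[
\varphi=\varphi_0+\sum_{i>0}(\varphi_iu_1^i+\varphi_{-i}u_2^i),\qquad\varphi_i\in\Lambda_1.
\]
Since $(T,F_1)=(T,y)$, Lemma~\ref{L:onto} and successive approximation show that $J^n$ maps onto $T^n(\calY/F_1)$ for every $n\ge1$.

If $b\ge3$, put $\varphi^\circ=u_1^{d_1}+u_2^{d_2}$. If $b=0$, let $\varphi^\circ$ be the coefficientwise Teichm\"uller lift of $\theta^{d_1}\in\overline\calY$. In both cases $\varphi^\circ_{d_1}$ and $\varphi^\circ_{-d_2}$ are units, and the coefficients between them vanish. The image of $\varphi^\circ$ in $\overline\calY$ comes from $R$. So there is an $f^\circ\in\gothm_R$ with $\iota(f^\circ)\equiv\varphi^\circ\bmod F_1$. By Lemma~\ref{L:iota},
\[
\iota(f^\circ)_0\in T\Lambda_1\cap F_1\Lambda_1=F\Lambda_1.
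\]

Since $p\in(T^2,F_1)$, there is an $r\in J^2$ with $\iota(p-r)\equiv0\bmod F_1$. Then $\iota(p-r)_0$ is divisible by $F$ and congruent to $p$ modulo $T^2$. It therefore lies in $F\Lambda_1^\times$. Consider $f=f^\circ+c(p-r)$ for $c\in\ZZ$. At most one class of $c$ modulo $p$ has $f\in\gothm_R^2$, and at most one has $\iota(f)_0\notin F\Lambda_1^\times$. We choose $c$ outside these classes.

Apply Proposition~\ref{P:global} to $f$, and put $\varphi=\iota(f')$. By Lemma~\ref{L:iota}, for $n$ large we have $\varphi_i\equiv\iota(f)_i\bmod T^{gd_2+1}$ whenever $-d_2\le i\le d_1$. The decomposition of \S\ref{S:universal} passes to $\calS(H)=\calS(\widetilde P)/f'$. So at a weight with $0<v(T)<1$, the eigenvalues of $u_1$ with valuation in $[0,gv(T)]$ are the zeros of $\varphi$ on the annulus $u_1u_2=T^g$.

The Newton polygon of this Laurent series in $u_1$ runs from $(-d_2,gd_2v(T))$ to $(d_1,0)$. Comparing these endpoints with Theorem~\ref{T:structure} gives $d(\sigma_j^+)=d_1$ and $d(\sigma_j^-)=d_2$. Hence $\delta(\rb)=\delta$. At a root of $F$, the polygon is the chord joining its endpoints. This chord has height $\delta v(T)$ above $0$. If $v(F(T))<\delta v(T)$, then $v(\varphi_0(T))=v(F(T))$ lies strictly below the chord, so the rescaled slopes are different. The other implication is Theorem~\ref{T:constancy}.
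\end{proof}

\subsection{Proof of Theorem~\ref{T:C}}
Apply Theorem~\ref{T:sharp} to a representation with $b=0$ from Example~\ref{Ex:rho}, with $d_1=d_2=2\delta$.

(1) Take $\psi$ trivial on $\Delta$, and let $F$ be the minimal polynomial of its coordinate. By \eqref{E:different}, the slopes for $w=0$ and $w=1$ differ. The right side of \eqref{E:formula} does not depend on $w$, so the formula fails.

(2) Put $Q=p^s(p-1)$ and $k=Q-1$, and take $\psi$ with $\psi|_\Delta=\omega$. Let $F$ be the minimal polynomial of the coordinate of $x^{-k-2}\psi$. By \eqref{E:different}, the slopes at $x^k\psi$ and at $x^{-k-2}\psi$ differ in degree $j$. Both sequences satisfy the periodicity of \S\ref{S:proofA}(2) for some larger $s$, so the discrepancy recurs infinitely often. If the slopes at $x^k\psi$ were a finite union of progressions with difference $Q$, then \eqref{E:theta} would make the two multisets agree apart from finitely many terms. This is a contradiction.

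(3) Take $F=T^e-p$ with $e>\max(\delta,1)$. Its roots lie in the annulus of Theorem~\ref{T:B}. For $v(T)>1/\delta$ we have $v(F(T))=1<\delta v(T)$. \qed

\end{document}
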